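\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amssymb,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\bM}{\overline{\mathbb M}}
\newcommand{\bA}{\overline{A}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Double phase problems with matrix weights]{A short proof of the
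Calder\'on--Zygmund estimates for double phase problems with matrix weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Calder\'on--Zygmund theorem of Byun, Cho and Ryu
for double phase equations with a degenerate or singular matrix weight $\M$,
in the full range $q/p\le 1+\alpha/n$. All coefficients are frozen at once,
and the resulting error is estimated only in $L^1$. Lipschitz truncation then
compares the solution, in measure, with the solution of a single autonomous
equation. No fractional differentiability, boundary regularity, weighted
maximal inequality or distinction between phases is needed. The proof also
shows that the required smallness of $|\log\M|_{\BMO}$ and the constant in the
estimate are independent of the solution, the datum and the modulating
coefficient.
\end{abstract}

\maketitle

\section{Introduction}

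This paper concerns equations modelled on
\begin{multline*}
\dive\big(|\M Du|^{p-2}\M^2Du+a(x)|\M Du|^{q-2}\M^2Du\big)\\
=\dive\big(|\M F|^{p-2}\M^2F+a(x)|\M F|^{q-2}\M^2F\big)
\end{multline*}
in a bounded domain $\Omega\subset\R^n$, $n\ge2$. Throughout, we assume
\begin{equation}\label{pq}
1<p<q,\qquad 0\le a\in C^{0,\alpha}(\Omega),\qquad 0<\alpha\le1,\qquad
\frac qp\le1+\frac\alpha n .
\end{equation}
The weight $\M$ is a measurable field of symmetric, positive definite matrices
with
\begin{equation}\label{cond}
|\M(x)|\,|\M(x)^{-1}|\le\Lambda\quad\text{a.e.},
\end{equation}
where $|\cdot|$ is the spectral norm. Its size $\omega=|\M|$ need not be
bounded from above or away from zero. With $H(x,z)=|z|^p+a(x)|z|^q$, the
question is whether
\begin{equation}\label{goal}
H(x,\M F)\in L^\gamma_\loc(\Omega)\ \Longrightarrow\
H(x,\M Du)\in L^\gamma_\loc(\Omega)\qquad\text{for }\gamma>1 .
\end{equation}

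The unweighted model goes back to Zhikov \cite{Z}, and the bound on $q/p$ is
sharp by \cite{ELM}. For $\M=I$, Colombo and Mingione \cite{CM2} proved
\eqref{goal} when $q/p<1+\alpha/n$, and De Filippis and Mingione \cite{DM}
settled the case of equality. For $a\equiv0$, the smallness of
$|\log\M|_{\BMO}$ was introduced by Balci, Diening, Giova and Passarelli di
Napoli \cite{BDGP}. Byun, Cho and Ryu \cite{BCR} combined the two theories and
proved \eqref{goal} under \eqref{pq}, \eqref{cond} and this smallness
condition.

The proof in \cite{BCR} passes through four reference problems. To compare
them in energy, it uses solvability in weighted Musielak--Orlicz spaces, higher
integrability up to the boundary, fractional differentiability, global
Calder\'on--Zygmund estimates for the frozen operator, and separate arguments
for the two phases. Its density lemma rests on weighted bounds for the
fractional maximal operator. The extension to Orlicz growth by Byun and Kim
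\cite{BK} keeps the chain of reference problems and the two phases. Without
weights, H\"ast\"o, Lee and Ok \cite{HLO} treat very general growth by comparing
first with the homogeneous equation and then with an autonomous one whose
nonlinearity is modified for large gradients.

Our purpose is to prove the theorem of \cite{BCR} without this machinery. On a
ball $B$ we replace, simultaneously, $\M$ by its logarithmic mean, the
nonlinearities by their averages, $a$ by its infimum, and $F$ by zero. The
solution then satisfies
\[
\dive\cB(Du)=\dive Y\quad\text{in }B
\]
with an autonomous field $\cB$. The error $Y$ contains a term of size
$(a-\inf_Ba)|\M Du|^{q-1}$, which is not known beforehand to lie in the dual of
the frozen energy space. This is the obstacle to a direct energy comparison.
However, H\"older's inequality shows that $Y$ is small in $L^1$. That is enough
to test with Lipschitz functions, and so to bound $Du$ outside a set of small
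measure. Interior higher integrability of $u$ controls the energy on that set,
and a covering argument finishes the proof.

The tools are known ones. Lemma~\ref{lem:approx} is a weak form of the
$\varphi$-harmonic approximation lemma of Diening, Stroffolini and Verde
\cite{DSV}, and its choice of truncation level comes from \cite{DMS,DSV}. The
closest precedent for its use here is the work of Baroni, Colombo and Mingione
\cite[Section~5]{BCM}, where harmonic approximation yields H\"older regularity
for double phase minimizers. Freezing $\log\M$ is the idea of \cite{BDGP}.
Section~\ref{sec3} adapts the mollification and reverse H\"older arguments of
\cite{ELM,CM1}. The covering argument follows \cite{CP,AM}, localized by a
distance weight as in proofs of Gehring's lemma \cite{I}. What we add is the
observation that one $L^1$ estimate handles all the perturbations together.

Apart from textbook facts and the John--Nirenberg inequality, we quote three
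results: Gehring's lemma, the Lipschitz truncation lemma and Lieberman's
interior gradient bound for autonomous equations. None of them involves a
weight or a variable coefficient.

Section~\ref{sec2} collects the preliminaries and states the theorem.
Section~\ref{sec3} deals with test functions and higher integrability.
Section~\ref{sec4} contains the comparison, and Section~\ref{sec5} completes the
proof.

\section{Preliminaries and main results}\label{sec2}

\subsection{Weights and auxiliary lemmas}

For a ball $B$, we denote by $kB$ the concentric ball with $k$ times the radius,
and we write $(h)_B=\fint_Bh\,dx$. The uncentered Hardy--Littlewood maximal
operator is $\cM$, the H\"older seminorm of $a$ on $\Omega$ is $[a]_{0,\alpha}$,
and $\ell'=\ell/(\ell-1)$. For $b,t\ge0$ put
\[
\phi_b(t)=t^p+bt^q,\qquad \psi_b(t)=t^{p-1}+bt^{q-1},
\]
so that $H(x,z)=\phi_{a(x)}(|z|)$. For measurable functions $b,X,Z\ge0$,
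H\"older's inequality applied to each power gives
\begin{equation}\label{holder}
\int_S\psi_b(X)Z\,dx\le\sum_{\ell\in\{p,q\}}
\Big(\int_S\phi_b(X)\,dx\Big)^{1/\ell'}\Big(\int_S\phi_b(Z)\,dx\Big)^{1/\ell},
\end{equation}
and the same holds for averages. For $h\ge0$ define
\begin{equation}\label{E}
\cE(h;B_r)=[a]_{0,\alpha}\,r^\alpha\Big(\fint_{B_r}h\,dx\Big)^{\frac{q-p}p}
=[a]_{0,\alpha}\,r^{\alpha-\frac{n(q-p)}p}
\Big(\frac1{|B_1|}\int_{B_r}h\,dx\Big)^{\frac{q-p}p}.
\end{equation}
By \eqref{pq} the last power of $r$ is nonnegative. Hence
\begin{equation}\label{mono}
\cE(h;B')\le\cE(h;B)\quad\text{whenever }B'\subset B .
\end{equation}

Let $|\log\M|_{\BMO(\Omega)}$ be the supremum of
$\fint_B|\log\M-(\log\M)_B|\,dx$ over the balls $B\subset\Omega$. Given a ball
$B\Subset\Omega$, set
\[
\bM=\exp\big((\log\M)_B\big),\qquad \zeta(x)=|\log\M(x)-(\log\M)_B| .
\]
The next lemma, in the spirit of \cite{BDGP}, is all we need about the weight.

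\begin{lemma}\label{lem:weight}
If $|\bM|=1$, then a.e.\ in $B$
\begin{equation}\label{pointwise}
\Lambda^{-1}I\le\bM\le I,\qquad \Lambda^{-1}e^{-\zeta}I\le\M\le e^\zeta I,\qquad
|\M-\bM|\le\zeta e^\zeta .
\end{equation}
Moreover, there is $\delta_0=\delta_0(n)>0$ such that, if $m\ge1$ and
$|\log\M|_{\BMO(\Omega)}\le\delta\le\delta_0/m$, then
\begin{equation}\label{JN}
\fint_Be^{m\zeta}\,dx\le c(n),\qquad \fint_B\zeta^m\,dx\le c(n,m)\,\delta^m .
\end{equation}
\end{lemma}

\begin{proof}
Write $X=\log\M$ and $\overline X=(X)_B$. By \eqref{cond},
$(\log\omega-\log\Lambda)I\le X\le(\log\omega)I$. Averaging shows that the
spectrum of $\overline X$ lies in an interval of length $\log\Lambda$. Its
largest eigenvalue is $0$, which gives the first claim. The largest eigenvalues
of $X$ and $\overline X$ differ by at most $\zeta$. Thus
$e^{-\zeta}\le\omega\le e^\zeta$, and the second claim follows from
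\eqref{cond}. The third follows from
$\M-\bM=\int_0^1e^{sX}(X-\overline X)e^{(1-s)\overline X}\,ds$.
Finally, the John--Nirenberg inequality \cite[Chapter~18]{HKM}, applied to the
entries of $X$, gives $\fint_Be^{\delta_0\zeta/\delta}\,dx\le c(n)$. This implies
\eqref{JN}.
\end{proof}

We also use the following two classical lemmas.

\begin{lemma}[Gehring's lemma; {\cite[Chapter~6]{G}, \cite{I}}]\label{lem:gehring}
Let $0<\theta<1<\gamma$, and let $f\in L^1(B_0)$ and $g\in L^\gamma(B_0)$ be
nonnegative. Suppose that
$\fint_Bf\,dx\le N(\fint_{2B}f^\theta\,dx)^{1/\theta}+N\fint_{2B}g\,dx$
for all balls $B$ with $2B\subset B_0$. Then there are $d\in(1,\gamma)$ and $c$,
depending only on $n,\theta,\gamma,N$, such that
\begin{equation}\label{higher}
\Big(\fint_{\frac12B_0}f^d\,dx\Big)^{1/d}\le
c\fint_{B_0}f\,dx+c\Big(\fint_{B_0}g^d\,dx\Big)^{1/d}.
\end{equation}
\end{lemma}

\begin{lemma}[Lipschitz truncation; \cite{AF,DMS}]\label{lem:trunc}
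Let $B$ be a ball, $w\in W^{1,1}_0(B)$ and $t>0$. There is a Lipschitz function
$w_t$, vanishing outside $B$, such that $|Dw_t|\le c(n)t$ and $Dw_t=Dw$ a.e.\ in
$\{x\in B:\cM(\one_B|Dw|)(x)\le t\}$.
\end{lemma}

\subsection{Main results}

We consider the equation
\begin{equation}\label{eq}
\dive\big(\M A(x,\M Du)\big)=\dive\big(\M G(x,\M F)\big)\quad\text{in }\Omega,
\qquad A(x,z)=A_p(x,z)+a(x)A_q(x,z).
\end{equation}
Here $A_p,A_q,G:\Omega\times\R^n\to\R^n$ are Carath\'eodory maps, and so are
$D_zA_p$ and $D_zA_q$ on $\Omega\times(\R^n\setminus\{0\})$. For
$\ell\in\{p,q\}$, $z\ne0$, $\xi\in\R^n$ and constants $0<\nu\le L$ we assume
\begin{equation}\label{structure}
\begin{gathered}
|A_\ell(x,z)|\le L|z|^{\ell-1},\qquad |D_zA_\ell(x,z)|\le L|z|^{\ell-2},\qquad
\ip{D_zA_\ell(x,z)\xi}{\xi}\ge\nu|z|^{\ell-2}|\xi|^2,\\
|G(x,z)|\le L\psi_{a(x)}(|z|).
\end{gathered}
\end{equation}
Integrating along the segment from $0$ to $z$ gives
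$\ip{A(x,z)}{z}\ge\frac{\nu}{q-1}H(x,z)$. From now on
\[
f=H(x,\M Du),\qquad g=H(x,\M F),
\]
and we assume $g\in L^1(\Omega)$. A \emph{distributional solution} of \eqref{eq}
is a function $u\in W^{1,1}(\Omega)$ with $f\in L^1(\Omega)$ and
\begin{equation}\label{weak}
\int_\Omega\ip{A(x,\M Du)-G(x,\M F)}{\M D\varphi}\,dx=0
\quad\text{for all }\varphi\in C_0^\infty(\Omega).
\end{equation}

\begin{definition}[\cite{BCR}]
For a ball $B\subset\Omega$ let $(A_\ell)_B(z)=\fint_BA_\ell(x,z)\,dx$ and
\[
\Theta_B(x)=\sum_{\ell\in\{p,q\}}\ \sup_{z\ne0}
\frac{|A_\ell(x,z)-(A_\ell)_B(z)|}{|z|^{\ell-1}}\le4L .
\]
The triple $(\log\M,A_p,A_q)$ is \emph{$\delta$-vanishing} if
$|\log\M|_{\BMO(\Omega)}\le\delta$ and $\fint_B\Theta_B\,dx\le\delta$ for every
ball $B\subset\Omega$.
\end{definition}

Fix $\gamma\in(1,\infty)$. We call a constant \emph{structural} if it depends
only on $n,p,q,\nu,L,\Lambda,\gamma$. Unless stated otherwise, $c$ is a
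structural constant that may change from line to line. We write
$\Omega_s=\{x\in\Omega:\dist(x,\partial\Omega)>s\}$.

\begin{theorem}\label{thm}
Assume \eqref{pq}, \eqref{cond} and \eqref{structure}. There are structural
constants $\delta\in(0,1)$ and $c$ with the following property. If
$(\log\M,A_p,A_q)$ is $\delta$-vanishing and $u$ is a distributional solution of
\eqref{eq}, then
\begin{equation}\label{CZ}
\fint_{B_{R/2}}[H(x,\M Du)]^\gamma\,dx\le
c\Big(\fint_{B_R}H(x,\M Du)\,dx\Big)^\gamma+c\fint_{B_R}[H(x,\M F)]^\gamma\,dx
\end{equation}
in each of the following cases.
\begin{enumerate}
\item $B_R\Subset\Omega$, $g\in L^\gamma(B_R)$ and $\cE(f;B_R)\le\delta$.
\item $g\in L^\gamma(\Omega_{\hat\tau})$ for some $\hat\tau>0$,
$B_R\subset\Omega_{2\hat\tau}$ and $R\le r_o$. Here $r_o\in(0,1]$ depends only on
$n,p,q,\nu,L,\Lambda,\gamma$, $[a]_{0,\alpha}$, $\hat\tau$,
$\|f\|_{L^1(\Omega)}$ and $\|g\|_{L^\gamma(\Omega_{\hat\tau})}$.
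\end{enumerate}
\end{theorem}

Case (2) contains the main theorem of \cite{BCR}, where $\delta$ and $c$ may
also depend on $a$, $\hat\tau$ and the norms of $f$ and $g$.

For a constant $k>0$, replacing $(\M,u,F)$ by $(\M/k,ku,kF)$ changes neither the
hypotheses nor $f$, $g$, $\zeta$. When working on one ball, we may therefore
normalize $|\bM|=1$ and use \eqref{pointwise}.

\section{Problem setup}\label{sec3}

\subsection{Absence of the Lavrentiev phenomenon}

One inequality provides both the approximation by smooth functions and the
Sobolev--Poincar\'e inequality.

\begin{lemma}\label{lem:SP}
There are $\theta,\delta_1\in(0,1)$, depending only on $n,p,q$, such that the
following holds if $|\log\M|_{\BMO(\Omega)}\le\delta_1$. Let
$B=B_r\Subset\Omega$, let $w\in W^{1,1}(B)$ with $h=H(x,\M Dw)\in L^1(B)$, and
put $W=|w-(w)_B|/r+(|Dw|)_B$. Then
\[
\fint_B\phi_{a(x)}(\omega W)\,dx\le
c\big(1+\cE(h;B)\big)\Big(\fint_Bh^\theta\,dx\Big)^{1/\theta}.
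\]
\end{lemma}

\begin{proof}
Replacing $(\M,w)$ by $(\M/k,kw)$, we may assume $|\bM|=1$. Write
$\|\cdot\|_s=(\fint_B|\cdot|^s\,dx)^{1/s}$. By \eqref{pq},
$\frac1p-\frac1q\le\frac1{nq}<\frac1n$. So we can choose $\theta<1$ with
$\theta^2p>1$ and $\frac1{\theta^2p}-\frac\theta q<\frac1n$. Let
$T=\|\M Dw\|_{\theta p}$. We have $\omega\le e^\zeta$ and
$|Dw|\le\Lambda e^\zeta|\M Dw|$. For small $\delta_1$, H\"older's inequality with
\eqref{JN}, the usual Sobolev--Poincar\'e inequality, and again H\"older's
inequality with \eqref{JN} give
\[
\|\omega W\|_q\le c\|W\|_{q/\theta}\le c\|Dw\|_{\theta^2p}\le cT .
\]
Let $b=\inf_Ba$. Since $a\le b+2[a]_{0,\alpha}r^\alpha$ in $B$,
\[
\fint_B\phi_{a(x)}(\omega W)\,dx\le
c\big(T^p+bT^q+[a]_{0,\alpha}r^\alpha T^{q-p}\,T^p\big).
\]
Both $T^p$ and $bT^q\le b\|\M Dw\|_{\theta q}^q$ are at most
$(\fint_Bh^\theta\,dx)^{1/\theta}$. In particular $T^p\le(h)_B$, so that
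$[a]_{0,\alpha}r^\alpha T^{q-p}\le\cE(h;B)$.
\end{proof}

In the rest of the paper, $u$ is a distributional solution of \eqref{eq} (except
in Section~\ref{sec41}), and $|\log\M|_{\BMO(\Omega)}\le\delta_1$.

\begin{lemma}\label{lem:test}
The identity \eqref{weak} holds for every compactly supported
$\varphi\in W^{1,1}(\Omega)$ with $h=H(x,\M D\varphi)\in L^1(\Omega)$.
\end{lemma}

\begin{proof}
Extend $\varphi$ and $h$ by zero. Let $\varphi_\rho$ be the standard
mollification of $\varphi$, where
$5\rho<\min\{1,\dist(\supp\varphi,\partial\Omega)\}$. For every $y\in\R^n$ we have
$|D\varphi_\rho|\le c(|D\varphi|)_{B_{2\rho}(y)}$ in $B_\rho(y)$. If
$B_{2\rho}(y)$ meets $\supp\varphi$, then it is compactly contained in $\Omega$,
and $\cE(h;B_{2\rho}(y))\le c[a]_{0,\alpha}\|h\|_{L^1}^{(q-p)/p}$ by \eqref{E}.
Lemma~\ref{lem:SP} therefore gives
\[
\int_{B_\rho(y)}H(x,\M D\varphi_\rho)\,dx\le C\int_{B_{2\rho}(y)}h\,dx
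\]
with $C$ independent of $y$ and $\rho$. For all other $y$ the left side is zero.
Integration in $y$ shows that $H(x,\M D\varphi_\rho)$ is bounded in
$L^1(\Omega)$. By \eqref{holder}, the functions
$\ip{A(x,\M Du)-G(x,\M F)}{\M D\varphi_\rho}$ are then equi-integrable. Since
$D\varphi_\rho\to D\varphi$ a.e., Vitali's convergence theorem applies.
\end{proof}

\subsection{Higher integrability}

\begin{lemma}\label{lem:higher}
Let $B_0\Subset\Omega$, $g\in L^\gamma(B_0)$ and $\cE(f;B_0)\le E_0$. Then
\eqref{higher} holds with $d\in(1,\gamma)$ and $c$ depending only on
$n,p,q,\nu,L,\Lambda,\gamma$ and $E_0$.
\end{lemma}

\begin{proof}
Let $B_{2r}\subset B_0$ and $W=|u-(u)_{B_{2r}}|/r$. Take
$\eta\in C_0^\infty(B_{2r})$ with $\one_{B_r}\le\eta\le1$ and $|D\eta|\le2/r$. By
Lemmas~\ref{lem:SP} and \ref{lem:test}, we may use
$\varphi=\eta^q(u-(u)_{B_{2r}})$ in \eqref{weak}. This gives
\[
\int\eta^qf\,dx\le
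c\int\eta^{q-1}\big(\psi_a(|\M Du|)+\psi_a(|\M F|)\big)\,\omega W\,dx
+c\int\eta^q\psi_a(|\M F|)\,|\M Du|\,dx .
\]
As $(q-1)\ell'\ge q$ for $\ell\in\{p,q\}$, Young's inequality bounds the right
side by
\[
\frac12\int\eta^qf\,dx+c\int_{B_{2r}}\big(\phi_a(\omega W)+g\big)\,dx .
\]
We absorb the first term and use Lemma~\ref{lem:SP} and \eqref{mono} to get
\[
\fint_{B_r}f\,dx\le c(1+E_0)\Big(\fint_{B_{2r}}f^\theta\,dx\Big)^{1/\theta}
+c\fint_{B_{2r}}g\,dx .
\]
Now apply Lemma~\ref{lem:gehring}.
\end{proof}

From here on, $d$ denotes the structural exponent that corresponds to $E_0=1$.

\section{The reference problem}\label{sec4}

\subsection{An autonomous equation with an $L^1$ error}\label{sec41}

Fix constants $b\ge0$ and $N\ge1$, and write $\phi=\phi_b$, $\psi=\psi_b$. Let
$\cB:\R^n\to\R^n$ be continuous and of class $C^1$ away from the origin, with
\begin{equation}\label{auto}
|\cB(z)|+|z||D\cB(z)|\le N\psi(|z|),\qquad
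\ip{D\cB(z)\xi}{\xi}\ge\frac{\psi(|z|)}{N|z|}|\xi|^2 .
\end{equation}
Integration along segments shows that $\cB$ is monotone and that
$\ip{\cB(z)}{z}\ge c_0\phi(|z|)$, where $c_0=1/(N(q-1))$. In this subsection all
constants depend only on $n,p,q,N$. In particular they do not depend on $b$.

\begin{lemma}[Lieberman {\cite[Lemma~5.1]{L}}; see also
{\cite[Theorem~2.1]{CM2}}]\label{lem:lip}
If $v\in W^{1,1}(B)$, $\phi(|Dv|)\in L^1(B)$ and $\dive\cB(Dv)=0$ in the ball
$B$, then $\sup_{\frac12B}\phi(|Dv|)\le c\fint_B\phi(|Dv|)\,dx$.
\end{lemma}

\begin{lemma}\label{lem:approx}
There are $K_0\ge1$ and $c$ with the following property. Let $\tau>0$ and
$0<\sigma<1/2$. Suppose that $u\in W^{1,1}(B)$ and $Y\in L^1(B,\R^n)$ satisfy
$\dive\cB(Du)=\dive Y$ in the sense of distributions in $B$, and that
\[
\fint_B\phi(|Du|)\,dx\le N\phi(\tau),\qquad \fint_B|Y|\,dx\le\sigma\psi(\tau).
\]
Then
\[
\big|\{x\in\tfrac12B:|Du|>K_0\tau\}\big|\le c\,|\log\sigma|^{-1/q}|B| .
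\]
\end{lemma}

\begin{proof}
Let $s=p$ if $b=0$ and $s=q$ if $b>0$, so that $u\in W^{1,s}(B)$. By the
Browder--Minty theorem there is a solution of
\[
\dive\cB(Dv)=0\quad\text{in }B,\qquad w:=u-v\in W^{1,s}_0(B).
\]
Testing with $w$ and using Young's inequality gives
$\fint_B\phi(|Dv|)\,dx\le c\phi(\tau)$. By Lemma~\ref{lem:lip}, $|Dv|\le c\tau$ in
$\frac12B$. If $|z_2|\le\kappa|z_1|$ with $\kappa\le1$, then \eqref{auto} gives
\[
\ip{\cB(z_1)-\cB(z_2)}{z_1-z_2}\ge(c_0-N\kappa-N\kappa^{p-1})\,\phi(|z_1|).
\]
Hence, for $K_0$ large enough, the nonnegative function
$J=\ip{\cB(Du)-\cB(Dv)}{Dw}$ satisfies
\begin{equation}\label{J}
J\ge\tfrac12c_0\phi(\tau)\quad\text{a.e.\ in }
S:=\{x\in\tfrac12B:|Du|>K_0\tau\}.
\end{equation}

Let $E_t=\{x\in B:\cM(\one_B|Dw|)>t\}$. By Fubini's theorem and the maximal
theorem in $L^p$ and $L^q$,
\[
\int_0^\infty\phi(t)|E_t|\,\frac{dt}t\le
\int_B\phi\big(\cM(\one_B|Dw|)\big)\,dx\le c\phi(\tau)|B| .
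\]
So there is a level $t\in[\tau,\tau/\sqrt\sigma]$ at which
\[
m:=\frac{\phi(t)|E_t|}{\phi(\tau)|B|}\le\frac c{|\log\sigma|} .
\]
All terms in $\dive(\cB(Du)-\cB(Dv)-Y)=0$ are integrable. We may therefore test
this equation with the Lipschitz function $w_t$ of Lemma~\ref{lem:trunc}. Using
\eqref{holder} with $Z=t\one_{E_t}$, we obtain
\begin{align*}
\int_{B\setminus E_t}J\,dx
&\le ct\int_B|Y|\,dx+ct\int_{E_t}\big(\psi(|Du|)+\psi(|Dv|)\big)\,dx\\
&\le c\big(\sqrt\sigma+m^{1/p}+m^{1/q}\big)\phi(\tau)|B|
\le c\,|\log\sigma|^{-1/q}\phi(\tau)|B| .
\end{align*}
By \eqref{J}, this bounds $|S\setminus E_t|$ as claimed. Finally,
$|E_t|\le m|B|$ because $t\ge\tau$.
\end{proof}

\subsection{Freezing the coefficients}

We return to the solution of \eqref{eq}. It is essential that the constant $K$
below does not depend on $\eps$.

\begin{proposition}\label{prop}
There is a structural constant $K\ge1$ with the following property. For every
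$\eps>0$ there is $\delta\in(0,\delta_1]$, depending only on
$n,p,q,\nu,L,\Lambda,\gamma$ and $\eps$, such that if $(\log\M,A_p,A_q)$ is
$\delta$-vanishing, $2B\Subset\Omega$, $g\in L^\gamma(2B)$, and
\[
\cE(f;2B)\le\delta,\qquad \Big(\fint_{2B}g^d\,dx\Big)^{1/d}\le\delta\mu,
\qquad\text{where }\mu=\fint_{2B}f\,dx,
\]
then
\[
\int_{\frac12B\cap\{f>K\mu\}}f\,dx\le\eps\mu|B| .
\]
\end{proposition}

\begin{proof}
We may assume that $\mu>0$ and that $|\bM|=1$ for the ball $B=B_r$. We take
$\delta$ so small that \eqref{JN} holds for the finitely many structural
exponents used below. Let $b=\inf_Ba$, $\phi=\phi_b$, $\psi=\psi_b$, and define
$\tau>0$ by $\phi(\tau)=\mu$. Since $\tau^p\le\mu$, in $B$ we have
\begin{equation}\label{a-b}
(a-b)\tau^q\le[a]_{0,\alpha}(2r)^\alpha\mu^{\frac{q-p}p}\mu\le\delta\mu,
\qquad\text{and hence}\qquad \phi_{a(x)}(\tau)\le2\mu .
\end{equation}
By \eqref{pointwise}, $\phi(|Du|)\le\Lambda^qe^{q\zeta}f$. So
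Lemma~\ref{lem:higher}, H\"older's inequality and \eqref{JN} give
\begin{equation}\label{energy}
\Big(\fint_Bf^d\,dx\Big)^{1/d}\le c\mu,\qquad \fint_B\phi(|Du|)\,dx\le c\mu .
\end{equation}

Define
\[
\bA=(A_p)_B+b\,(A_q)_B,\qquad \cB(z)=\bM\,\bA(\bM z),\qquad
Y=\cB(Du)-\M A(x,\M Du)+\M G(x,\M F).
\]
By \eqref{structure} and \eqref{pointwise}, both $\bA$ and $\cB$ satisfy
\eqref{auto} with a structural $N$. By \eqref{weak} and the symmetry of $\M$, we
have $\dive\cB(Du)=\dive Y$ in $B$.

We now estimate $Y$. For $0\le s\le1$, the matrix $\M_s=\bM+s(\M-\bM)$ lies
between $\Lambda^{-1}e^{-\zeta}I$ and $e^\zeta I$. Thus, for $z\neq0$,
\[
\Big|\frac d{ds}\,\M_s\bA(\M_sz)\Big|
\le|\M-\bM|\big(|\bA(\M_sz)|+|\M_s|\,|D\bA(\M_sz)|\,|z|\big)
\le c\,\zeta e^{(q+2)\zeta}\psi(|z|).
\]
Integrating in $s$ gives the same bound for $|\cB(z)-\M\bA(\M z)|$. Moreover,
\[
|\bA(z)-A(x,z)|\le\Theta_B(x)\psi(|z|)+L(a(x)-b)|z|^{q-1},
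\]
which we use at $z=\M Du$. With $U=(\zeta+\Theta_B)e^{(q+2)\zeta}$, it follows
that
\begin{equation}\label{Y}
|Y|\le cU\psi(|Du|)+Le^\zeta(a-b)|\M Du|^{q-1}+Le^\zeta\psi_a(|\M F|).
\end{equation}
The Cauchy--Schwarz inequality, \eqref{JN} and $\Theta_B\le4L$ give
$\fint_B(U^p+U^q)\,dx\le c\delta^{1/2}$. Therefore
$\fint_B\phi(\tau U)\,dx\le c\delta^{1/2}\mu$. Also $\fint_Bg\,dx\le2^n\delta\mu$,
and $\fint_B\phi_a(\tau e^\zeta)\,dx\le c\mu$ by \eqref{a-b}. We apply
\eqref{holder} to the first and third terms of \eqref{Y}, and H\"older's
inequality to the second. With \eqref{a-b} and \eqref{energy}, this yields
\begin{align*}
\tau\fint_BU\psi(|Du|)\,dx&\le c\,\delta^{1/(2q)}\mu,\\
\tau\fint_Be^\zeta(a-b)|\M Du|^{q-1}\,dx
&\le\Big(\fint_B(a-b)\tau^qe^{q\zeta}\,dx\Big)^{1/q}
\Big(\fint_Bf\,dx\Big)^{1/q'}\le c\,\delta^{1/q}\mu,\\
\tau\fint_Be^\zeta\psi_a(|\M F|)\,dx&\le c\,\delta^{1/p'}\mu .
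\end{align*}
Since $\mu=\tau\psi(\tau)$, we conclude that
\[
\fint_B|Y|\,dx\le c\,\delta^\beta\psi(\tau),\qquad
\beta=\min\Big\{\frac1{2q},\frac1{p'}\Big\}.
\]

For small $\delta$, Lemma~\ref{lem:approx} now applies with
$\sigma=\delta^{\beta/2}$ and a structural $N$. Its constant $K_0$ is then
structural, and so is $K=2(eK_0)^q$. At points where $|Du|\le K_0\tau$ and
$\zeta\le1$, we have $f\le\phi_{a(x)}(eK_0\tau)\le K\mu$ by \eqref{a-b}. Since
$|B\cap\{\zeta>1\}|\le\delta|B|$, we get
\[
\big|\tfrac12B\cap\{f>K\mu\}\big|\le c\,|\log\delta|^{-1/q}|B| .
\]
By H\"older's inequality and \eqref{energy}, the integral of $f$ over this set is
at most $c\,|\log\delta|^{-1/(qd')}\mu|B|$. This is at most $\eps\mu|B|$ for small
$\delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec5}

Let $K$ be the constant of Proposition~\ref{prop}, and set
\[
K_1=3^nK,\qquad \eps=2^{-\gamma-1}30^{-n}K_1^{1-\gamma}.
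\]
Let $\delta$ be given by Proposition~\ref{prop} for this $\eps$. It is
structural. In Steps 1--4 the ball $B_R=B_R(x_0)$ is as in case (1). We put
\[
\eta(x)=\Big(1-\frac{|x-x_0|}R\Big)_+,\qquad \tilde f=\eta^nf,\qquad
\tilde g=\big(\cM(\one_{B_R}g^d)\big)^{1/d},\qquad
\lambda_0=60^n\fint_{B_R}f\,dx ,
\]
with $\tilde f=0$ outside $B_R$.

\smallskip
\emph{Step 1: Exit time and covering.}
Let $\lambda>\lambda_0$. For $x\in B_R$ put $s(x)=R\eta(x)/40$. The ball
$B_{20s(x)}(x)$ is contained in $B_R$, and on it
$\frac12\eta(x)\le\eta\le\frac32\eta(x)$. For $s(x)\le r\le20s(x)$ we thus have
\[
\fint_{B_r(x)}\tilde f\,dy\le\Big(\frac{3\eta(x)}2\Big)^n\Big(\frac Rr\Big)^n
\fint_{B_R}f\,dy\le\lambda_0<\lambda .
\]
If $x$ is a Lebesgue point with $\tilde f(x)>\lambda$, there is therefore a
largest radius $r\in(0,s(x))$ for which this average equals $\lambda$. Vitali's
covering lemma gives disjoint balls $B_i$ of this kind, with centers $x_i$, such
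that the balls $5B_i$ cover $\{\tilde f>\lambda\}$ up to a null set. They satisfy
\begin{equation}\label{exit}
\fint_{B_i}\tilde f\,dx=\lambda,\qquad
\fint_{kB_i}\tilde f\,dx\le\lambda\quad\text{for }1\le k\le20 .
\end{equation}
With $\eta_i=\eta(x_i)$ and $\mu_i=\fint_{20B_i}f\,dx$, it follows that
\begin{equation}\label{mu}
20^{-n}\lambda\le\mu_i\le(2/\eta_i)^n\lambda .
\end{equation}

\smallskip
\emph{Step 2: Estimates on the covering balls.}
Suppose first that $(\fint_{20B_i}g^d\,dx)^{1/d}\le\delta\mu_i$. By \eqref{mono},
$\cE(f;20B_i)\le\delta$, so Proposition~\ref{prop} applies with $B=10B_i$. In
$5B_i$ we have $\tilde f\le(3\eta_i/2)^nf\le3^n(\lambda/\mu_i)f$ by \eqref{mu}.
Hence
\[
\int_{5B_i\cap\{\tilde f>K_1\lambda\}}\tilde f\,dx
\le\frac{3^n\lambda}{\mu_i}\int_{5B_i\cap\{f>K\mu_i\}}f\,dx
\le30^n\eps\lambda|B_i| .
\]
In the opposite case, \eqref{mu} and \eqref{exit} give
\[
B_i\subset\{\tilde g>20^{-n}\delta\lambda\}\qquad\text{and}\qquad
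\int_{5B_i}\tilde f\,dx\le5^n\lambda|B_i| .
\]

\smallskip
\emph{Step 3: Estimates over upper level sets.}
The equality in \eqref{exit} implies
$\lambda|B_i|\le2\int_{B_i\cap\{\tilde f>\lambda/2\}}\tilde f\,dx$. Summing over
the disjoint balls $B_i$, we obtain for every $\lambda>\lambda_0$
\begin{equation}\label{level}
\int_{\{\tilde f>K_1\lambda\}}\tilde f\,dx\le
2\cdot30^n\eps\int_{\{\tilde f>\lambda/2\}}\tilde f\,dx
+5^n\lambda\,\big|\{\tilde g>20^{-n}\delta\lambda\}\big| .
\end{equation}

\smallskip
\emph{Step 4: Final estimate.}
For $T>0$, the quantity $I(T)=\int\tilde f\min\{\tilde f,T\}^{\gamma-1}\,dx$ is
finite. For $0<\lambda\le\lambda_0$, we bound the left side of \eqref{level} by
$\int_{B_R}f\,dx$. We then multiply by $(\gamma-1)\lambda^{\gamma-2}$ and
integrate over $(0,T)$. Fubini's theorem gives
\[
K_1^{1-\gamma}I(T)\le\lambda_0^{\gamma-1}\int_{B_R}f\,dx+2^\gamma30^n\eps\,I(T)
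+c\,\delta^{-\gamma}\int_{\R^n}\tilde g^\gamma\,dx .
\]
By the choice of $\eps$, the middle term is half of the left side and can be
absorbed. Since $\gamma>d$, the maximal theorem gives
$\int_{\R^n}\tilde g^\gamma\,dx\le c\int_{B_R}g^\gamma\,dx$. Letting $T\to\infty$
and using $\tilde f\ge2^{-n}f$ in $B_{R/2}$, we obtain \eqref{CZ} in case (1).

\smallskip
\emph{Step 5: Choice of $r_o$.}
Let $B_R(x_0)\subset\Omega_{2\hat\tau}$ and $\rho=\min\{\hat\tau,1\}$. Then
$B_\rho(x_0)\subset\Omega_{\hat\tau}$, and by \eqref{E}
\[
\cE(f;B_\rho(x_0))\le
E_0:=[a]_{0,\alpha}\big(\|f\|_{L^1(\Omega)}/|B_1|\big)^{\frac{q-p}p}.
\]
Lemma~\ref{lem:higher} applies with this $E_0$, since $\delta_1$ does not depend
on $E_0$. It gives $d_1>1$ and $C$, depending only on the quantities listed in
case (2), such that $\|f\|_{L^{d_1}(B_{\rho/2}(x_0))}\le C$. For $R\le\rho/2$,
H\"older's inequality and \eqref{E} then give
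\[
\cE(f;B_R(x_0))\le
[a]_{0,\alpha}\big(C|B_R|^{1-1/d_1}/|B_1|\big)^{\frac{q-p}p}.
\]
Choose $r_o\le\rho/2$ so that the right side is at most $\delta$ for $R\le r_o$.
Case (2) now follows from case (1). \qed

\end{document}
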